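\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmprime}{Theorem \ref{thm:main}$'$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\Z{\mathcal{Z}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\W{\mathscr{W}}
\def\kk{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{Mutation of torsion pairs without subfactor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou and Zhu that mutation takes torsion pairs to torsion pairs and commutes with taking cores. The proof works in an arbitrary triangulated category and forms no quotient category. Its only tools are exact sequences of Hom groups and the associativity of extensions.
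\end{abstract}

\maketitle

\section*{Introduction}

Mutation is the operation that generates the cluster algebras of Fomin and Zelevinsky \cite{FZ}. It was lifted to cluster tilting objects in \cite{BMRRT}. Iyama and Yoshino \cite{IY} then defined the mutation of any subcategory of a triangulated category $\C$ with respect to a rigid subcategory $\D$, by taking cones of $\D$-approximations.

Torsion pairs in $\C$ include both cluster tilting subcategories and $t$-structures. The main theorem of Zhou and Zhu \cite[Theorems~3.3 and~3.3$'$]{ZZ} states that mutating a torsion pair at a suitable subcategory $\D$ of its core gives a torsion pair, whose core is the mutation of the old core. Their proof rests on the theorem of Iyama and Yoshino that the subfactor category $\Z/\D$, where $\Z={}^\bot\D[1]$, is triangulated \cite[Theorem~4.2]{IY}. They establish a bijection between cotorsion pairs in $\Z/\D$ and cotorsion pairs in $\C$ with core containing $\D$, and identify mutation with the shift of $\Z/\D$.

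The theorem has since been extended to twin cotorsion pairs by Nakaoka \cite{N2}, to extriangulated categories by Nakaoka and Palu \cite{NP}, and to $n$-cotorsion pairs and $(d+2)$-angulated categories in \cite{CZ1,CLZ,CZ2}. These treatments also pass to a quotient or a homotopy category and apply its shift functor, as does every proof known to us.

Here we prove the full theorem inside $\C$. Let $(\X,\Y)$ be a cotorsion pair, and let $\X'$ and $\Y'$ be the forward mutations of its two parts. The main task is to decompose an arbitrary object with respect to $(\X',\Y')$. Our observation is that the given decomposition $\C=\X*\Y[1]$ yields $\Z\subset\X'[-1]*\Y'$ after moving one pair of brackets. Moving a second pair finishes the task:
\[\C=\D*\Z[1]\subset\D*\X'*\Y'[1]=\X'*\Y'[1].\]
So neither the triangulated structure of $\Z/\D$ nor the bijection is needed, and no result of \cite{IY} or \cite{ZZ} is used.

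The individual steps have precedents. The first rebracketing is the octahedron that defines the reflection functor $\tau^+$ in the heart construction of \cite{N1,AN}, with $\D$ in place of the whole core. The passage from $\Z$ to $\C$ is dual to the last step in the proof of \cite[Theorem~2.2]{ZZ}. Lemma~\ref{lem:sub} and the vanishing argument in Section~3 are elementary forms of facts about mutation pairs in \cite[Sections~2 and~4]{IY}. We replace the hypothesis on the Serre functor in \cite{ZZ} by its consequence ${}^\bot\D[1]=\D[-1]^\bot$; this generality is already in \cite{N2}. Our contribution is the direct proof.

Section~1 fixes the terminology for torsion pairs and their cores. Section~2 recalls mutation of subcategories and proves one lemma about it. The theorem is stated and proved in Section~3.

\section{Torsion pairs and their cores}

Throughout, $\C$ is any triangulated category, with shift $[1]$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. The composite of $f\colon A\to B$ and $g\colon B\to C$ is written $gf$. For a subcategory $\X$, the objects $M$ with $\Hom(\X,M)=0$ form the subcategory $\X^\bot$, and those with $\Hom(M,\X)=0$ form ${}^\bot\X$. Both are closed under extensions. One calls $\X$ \emph{rigid} if $\Hom(\X,\X[1])=0$.

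A morphism $M\to X$ with $X\in\X$ is a \emph{left $\X$-approximation} if all morphisms from $M$ to objects of $\X$ factor through it. \emph{Right $\X$-approximations} are dual. If every object has approximations of both kinds, $\X$ is \emph{functorially finite}.

For classes of objects $\X$ and $\Y$, write $M\in\X*\Y$ if there is a triangle $X\to M\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. The octahedral axiom gives the associative law \cite[Lemme~1.3.10]{BBD}
\[(\X*\Y)*\W=\X*(\Y*\W).\]

\begin{defn}[\cite{IY,N1,ZZ}]
A pair $(\X,\Y)$ of subcategories is a \emph{torsion pair} if $\Hom(\X,\Y)=0$ and $\C=\X*\Y$. It is a \emph{cotorsion pair} if $(\X,\Y[1])$ is a torsion pair. In either case its \emph{core} is
\[I(\X)=\{M\in\X\mid\Hom(\X,M[1])=0\}.\]
\end{defn}

Let $(\X,\Y)$ be a cotorsion pair and suppose $\Hom(\X,M[1])=0$. In a triangle $X\to M[1]\to Y[1]\to X[1]$ with $X\in\X$ and $Y\in\Y$, the first map vanishes, so $M$ is a direct summand of $Y$. This gives the familiar equalities
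\begin{equation}\label{eq:core}
\Y=\X[-1]^\bot\qquad\text{and}\qquad I(\X)=\X\cap\Y.
\end{equation}

\section{Mutation of subcategories}

In this section $\D$ is a functorially finite rigid subcategory such that
\begin{equation}\label{eq:sym}
{}^\bot\D[1]=\D[-1]^\bot.
\end{equation}
Call this subcategory $\Z$. It contains $\D$, is closed under extensions, and satisfies $\Hom(\Z,\D[1])=0=\Hom(\D,\Z[1])$.

Consider a triangle
\begin{equation}\label{eq:tri}
K\xrightarrow{f}D\xrightarrow{g}N\xrightarrow{h}K[1]\qquad\text{with }D\in\D.
\end{equation}
For $E\in\D$, rigidity shows that the cokernel of $\Hom(f,E)$ is $\Hom(N,E[1])$ and that the cokernel of $\Hom(E,g)$ is $\Hom(E,K[1])$. Hence
\begin{equation}\label{eq:approx}
\begin{aligned}
f\text{ is a left $\D$-approximation}&\iff N\in\Z,\\
g\text{ is a right $\D$-approximation}&\iff K\in\Z.
\end{aligned}
\end{equation}

\begin{defn}[{\cite[Definition~2.5]{IY}}]\label{def:mut}
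Let $\M$ be a subcategory with $\D\subset\M\subset\Z$. Its \emph{forward} and \emph{backward $\D$-mutations} are
\[\mu^{-1}(\M;\D)=(\D*\M[1])\cap\Z\qquad\text{and}\qquad\mu(\M;\D)=(\M[-1]*\D)\cap\Z.\]
We abbreviate $\mu^{-1}(\M;\D)$ to $\M'$.
\end{defn}

By \eqref{eq:approx}, the objects of $\M'$ are exactly the cones of left $\D$-approximations of objects of $\M$. The next proof is the usual argument for Schanuel's lemma.

\begin{lem}\label{lem:sub}
If $\M$ is a subcategory with $\D\subset\M\subset\Z$, then so is $\M'$. For two such subcategories, $(\M_1\cap\M_2)'=\M_1'\cap\M_2'$.
\end{lem}

\begin{proof}
Clearly $\D\subset\M'\subset\Z$, and $\M'$ is closed under isomorphisms and finite direct sums. Let $N\in\Z$, and fix a triangle \eqref{eq:tri} in which $g$ is a right $\D$-approximation, so that $K\in\Z$. We claim that
\[N\text{ is a direct summand of an object of }\M'\ \Longrightarrow\ K\in\M\ \Longrightarrow\ N\in\M'.\]
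This gives closure under summands. Since $K$ does not depend on $\M$, it also gives the formula for intersections.

The second implication holds by definition. For the first, take a triangle
\[M\to D_1\xrightarrow{g_1}N_1\xrightarrow{h_1}M[1]\]
with $M\in\M$ and $D_1\in\D$, and maps $i\colon N\to N_1$ and $r\colon N_1\to N$ with $ri=1$. As $M,K\in\Z$, we have $h_1ig=0$ and $hrg_1=0$. So $h_1i=a[1]h$ and $hr=b[1]h_1$ for some $a\colon K\to M$ and $b\colon M\to K$. Then $(1-ba)[1]h=0$, so $1_K=ba+cf$ for some $c\colon D\to K$. Thus $K$ is a direct summand of $M\oplus D\in\M$.
\end{proof}

\begin{rem}\label{rem:ZZ}
The setting of \cite{ZZ} is a special case of this one. There $\C$ is Hom-finite and Krull--Schmidt over a field, with a Serre functor $\mathbb S$ such that $\mathbb S\D=\D[2]$. The vector space dual of $\Hom(D,M[1])$ is $\Hom(M,\mathbb SD[-1])$, and $\mathbb S\D[-1]=\D[1]$, so \eqref{eq:sym} holds.

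The forward mutation in \cite[Definition~3.1]{ZZ} is the subcategory generated by $\D$ and the cones of \emph{minimal} left $\D$-approximations of objects of $\M$. In a Krull--Schmidt category, every left $\D$-approximation is the direct sum of a minimal one and a map $0\to D$ with $D\in\D$. So that subcategory is $\M'$. Dually, the backward mutations agree.
\end{rem}

\section{Mutation of torsion pairs}

Suppose that $\D$ lies in the core of a cotorsion pair $(\X,\Y)$. By \eqref{eq:core}, $\D$ is rigid, $\X\subset{}^\bot\D[1]$ and $\Y\subset\D[-1]^\bot$. Under \eqref{eq:sym}, therefore, $\X$, $\Y$ and $I(\X)$ all lie between $\D$ and $\Z$. By Remark~\ref{rem:ZZ}, the following statement contains \cite[Theorem~3.3]{ZZ}.

\begin{thm}\label{thm:main}
Suppose that $(\X,\Y)$ is a cotorsion pair in a triangulated category $\C$, and that $\D\subset I(\X)$ is functorially finite in $\C$ with ${}^\bot\D[1]=\D[-1]^\bot$. Then
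\[(\mu^{-1}(\X;\D),\mu^{-1}(\Y;\D))\qquad\text{and}\qquad(\mu(\X;\D),\mu(\Y;\D))\]
are cotorsion pairs, with cores $\mu^{-1}(I(\X);\D)$ and $\mu(I(\X);\D)$ respectively.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:sub}, $\X'$ and $\Y'$ are subcategories between $\D$ and $\Z$.

\emph{Vanishing.} Let $u\colon X'\to Y'[1]$ with $X'\in\X'$ and $Y'\in\Y'$. Choose triangles
\[X\to D_1\to X'\xrightarrow{h}X[1]\qquad\text{and}\qquad Y\to D_2\to Y'\to Y[1]\]
with $X\in\X$, $Y\in\Y$ and $D_1,D_2\in\D$. Since $\Hom(D_1,Y'[1])=0$, we have $u=v[1]h$ for some $v\colon X\to Y'$. Since $\Hom(X,Y[1])=0$, the map $v$ factors through $D_2$. So $u$ factors through $D_2[1]$, and $\Hom(X',D_2[1])=0$ gives $u=0$.

\emph{Decomposition.} Taking left $\D$-approximations shows that $\X\subset\X'[-1]*\D$. Hence
\[\C=\X*\Y[1]\subset\X'[-1]*(\D*\Y[1]).\]
In particular, each $Z\in\Z$ lies in a triangle
\[X'[-1]\to Z\to W\to X'\qquad\text{with }X'\in\X'\text{ and }W\in\D*\Y[1].\]
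Both $Z$ and $X'$ belong to $\Z$, so their extension $W$ does too. Thus $W\in\Y'$, and we have shown that $\Z[1]\subset\X'*\Y'[1]$. Taking right $\D$-approximations shows, by \eqref{eq:approx}, that $\C=\D*\Z[1]$. Therefore
\[\C\subset(\D*\X')*\Y'[1]=\X'*\Y'[1].\]
For the last equality, note that the triangles defining $\D*\X'$ split because $\Hom(\X',\D[1])=0$, and that $\D\subset\X'$. So $(\X',\Y')$ is a cotorsion pair.

\emph{The core.} By \eqref{eq:core} and Lemma~\ref{lem:sub},
\[I(\X')=\X'\cap\Y'=(\X\cap\Y)'=I(\X)'.\]

\emph{Backward mutation.} A pair $(\X,\Y)$ is a cotorsion pair in $\C$ if and only if $(\Y,\X)$ is one in $\C^{\mathrm{op}}$, whose shift is $[-1]$. The two pairs have the same core by \eqref{eq:core}. Passing to $\C^{\mathrm{op}}$ preserves the hypotheses on $\D$ and exchanges the two formulas in Definition~\ref{def:mut}. So the forward case in $\C^{\mathrm{op}}$ is the backward case in $\C$.
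\end{proof}

The version for torsion pairs, which contains \cite[Theorem~3.3$'$]{ZZ}, differs only by a shift.

\begin{thmprime}
Suppose that $(\X,\Y)$ is a torsion pair in a triangulated category $\C$, and that $\D\subset I(\X)$ is functorially finite in $\C$ with ${}^\bot\D[1]=\D[-1]^\bot$. Then
\[(\mu^{-1}(\X;\D),\mu^{-1}(\Y;\D[1]))\qquad\text{and}\qquad(\mu(\X;\D),\mu(\Y;\D[1]))\]
are torsion pairs, with cores $\mu^{-1}(I(\X);\D)$ and $\mu(I(\X);\D)$ respectively.
\end{thmprime}

\begin{proof}
Apply Theorem~\ref{thm:main} to the cotorsion pair $(\X,\Y[-1])$. Shifting Definition~\ref{def:mut} gives $\mu^{\pm1}(\Y[-1];\D)[1]=\mu^{\pm1}(\Y;\D[1])$.
\end{proof}

Finally, some hypothesis such as \eqref{eq:sym} is needed for cones of approximations to form a cotorsion pair. In the bounded derived category of finite dimensional vector spaces over a field $\kk$, take the cotorsion pair $\X=\add\{\kk[i]\mid i\le0\}$, $\Y=\add\{\kk[i]\mid i\ge0\}$, and let $\D=\add\kk$ be its core. The cones of left $\D$-approximations of objects of $\X$ form $\X$ again. Those of objects of $\Y$ form $\add\{\kk[i]\mid i=0\text{ or }i\ge2\}\ne\Y$. By \eqref{eq:core}, the resulting pair is not a cotorsion pair.

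\end{document}
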